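\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\SO{{\rm SO}}\def\Sp{{\rm Sp}}\def\Gr{{\rm Gr}}
\def\CC{{\mathbb C}}\def\QQ{{\mathbb Q}}\def\EE{{\mathbb E}}\def\FF{{\mathbb F}}
\def\g{{\mathfrak g}}\def\h{{\mathfrak h}}\def\quot{/\!\!/}
\DeclareMathOperator{\cid}{cid}\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\ord}{ord}

\title[A Kac--Watanabe theorem for reductive groups]{A Kac--Watanabe theorem for reductive groups and the tensors with complete intersection invariant ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

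\begin{document}

\begin{abstract}
We extend the Kac--Watanabe theorem from finite to arbitrary complex reductive groups: if $\CC[V]^G$ is a complete intersection, then $G^0$ is generated by one-parameter subgroups whose Hilbert--Mumford sets have codimension at most three. We give three applications. For semisimple $G$ and $V^G=0$, a complete intersection forces $\dim V\le 2\dim G+54\rk G$. The irreducible representations of all connected reductive groups together have only finitely many singular complete intersections among their invariant rings. Finally, we determine all formats of tensors, with any number of factors, whose invariant ring is a complete intersection.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a complex reductive group, $V$ a finite-dimensional $G$-module and $\pi\colon V\to X=V\quot G$ the quotient. A minimal homogeneous presentation of $\CC[V]^G$ has $\dim X+\hd X$ generators, where $\hd X$ is the homological dimension, and it has $\hd X+\cid X$ relations. The number $\cid X\ge0$ is the \emph{complete intersection defect}. It vanishes exactly for complete intersections.

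For finite $G$ there is a general necessary condition, due to Kac and Watanabe~\cite{KW} and to Gordeev, see~\cite{Go1}: if $X$ is a complete intersection, then $G$ is generated by elements that fix a subspace of codimension at most two. For connected groups, the known results are mainly lists. Polynomial invariant rings are classified for simple groups, see~\cite{Sch} and~\cite[\S8]{PV}, and for irreducible representations of semisimple groups~\cite{Li}. Complete intersections are classified for irreducible representations of simple groups by Nakajima~\cite{Na}, and for all representations of $\SL_n$ by Shmelkin~\cite{Sh} and Braun~\cite{Br}. Moreover, Popov~\cite{Po} showed that a \emph{fixed} semisimple group has only finitely many modules with $V^G=0$ and given $\hd X$; see also~\cite{Go2}.

Our aim is to treat all reductive groups at once. For a one-parameter subgroup $\lambda$ of $G$, let $V^{\lambda\ge0}$ be the sum of its weight spaces of nonnegative weight, and put
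$$
c(\lambda):=\codim_V G\cdot V^{\lambda\ge0}.
$$
By the Hilbert--Mumford criterion, the sets $G\cdot V^{\lambda\ge0}$ with $\lambda\ne0$ make up the complement of the \emph{stable} vectors, those with closed orbit and finite stabilizer. Call $g\in G$ a \emph{bireflection} if $\pi(V^g)$ has codimension at most two in $X$.

\begin{introthm}\label{th:KW}
Let $G$ be reductive, $V$ any $G$-module and $e=\cid X$. Then $G^0$ is generated by the one-parameter subgroups $\lambda$ with $c(\lambda)\le e+3$. If $X$ is a complete intersection, then $G$ is generated by the $\lambda$ with $c(\lambda)\le3$ together with the bireflections.
\end{introthm}

The constant three is attained by $\SL_2$ on four copies of $\CC^2$. As for finite groups, the condition is not sufficient: the binary form of degree seven satisfies it. Its strength is that it can be turned into a convex inequality between weights and roots. This gives two finiteness theorems that are uniform in the group.

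\begin{introthm}\label{th:bound}
Let $G$ be connected semisimple, $V^G=0$ and $e=\cid X$. Then
$$
\dim V\le 2\dim G+3(e+3)(e+6)\rk G .
$$
\end{introthm}

The coefficient two is optimal, as the hypersurface given by $n$ vectors and $n$ covectors of $\SL_n$ shows. For polynomial rings, $\dim V\le2\dim G$ follows from Knop's bound on the sum of the degrees~\cite{Kn}, but that argument breaks down in the presence of relations.

\begin{introthm}\label{th:finite}
Fix $e\ge0$. Let $G$ range over all connected reductive groups and $V$ over all irreducible $G$-modules. Up to isomorphism, only finitely many of the rings $\CC[V]^G$ are not polynomial and have complete intersection defect at most $e$.
\end{introthm}

We do not determine this finite set for $e=0$ in general. We do so for the basic family of irreducible modules, the spaces $\CC^{d_1}\otimes\cdots\otimes\CC^{d_k}$ of tensors under $\SL_{d_1}\times\cdots\times\SL_{d_k}$, where $2\le d_1\le\cdots\le d_k$. Put $m=d_1\cdots d_{k-1}$. If $d_k\ge m$, the invariant ring is polynomial. Otherwise the \emph{castling transformation} $d_k\mapsto m-d_k$ does not change it. So it suffices to consider \emph{reduced} formats, those with $2d_k\le m$.

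\begin{introthm}\label{th:tensor}
The invariant ring of a reduced format is a complete intersection if and only if the format appears in the following table.
\begin{center}
\begin{tabular}{lll}
\toprule
format & degrees of generators & degrees of relations\\
\midrule
$2\times n\times n$, $n\le4$ & polynomial ring & \\
$3\times3\times3$ & polynomial ring & \\
$2\times2\times2\times2$ & polynomial ring & \\
$2\times5\times5$ & $20,40,60,90$ & $180$\\
$2\times6\times6$ & $12,24,36,60,90$ & $180$\\
$3\times3\times4$ & $12,24,24,36,48,108$ & $216$\\
$2\times2\times2\times4$ & $4,8,8,8,12,12,12,12,16,24$ & $36,48$\\
\bottomrule
\end{tabular}
\end{center}
\end{introthm}

The rings in the first five rows are classical. The last two are computed below.

Section~\ref{sec:tech} proves Theorem~\ref{th:KW} and the weight estimates. Theorems~\ref{th:bound} and~\ref{th:finite} follow in Section~\ref{sec:large}. Section~\ref{sec:series} reduces Theorem~\ref{th:tensor} to seven formats, and Section~\ref{sec:single} settles these.

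\section{The general techniques}\label{sec:tech}

The idea is that a complete intersection is highly connected, whereas a quotient inherits a class of degree four from the classifying space of the group. Using topology to bound numbers of equations is classical; for determinantal varieties see~\cite{BS}.

We use Luna's slice theorem~\cite{Lu1} throughout. If $Gx$ is closed with stabilizer $L$, and $N$ is an $L$-stable complement of $\g x$ in $V$, then $G\times_LN\to V$, $[g,w]\mapsto g(x+w)$, is strongly \'etale near the zero section. In particular $N\quot L$ at $0$ is \'etale locally isomorphic to $X$ at $\pi(x)$.

\subsection{The cohomological method}

\begin{lemma}\label{le:basic}
\emph{(i)} The defect does not increase when $V$ is replaced by a submodule or by a slice representation.

\emph{(ii)} If $B\subset X$ is closed, then $H^i(X\setminus B)=0$ for $0<i<\codim B-\cid X-1$, with coefficients in any field.
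\end{lemma}

\begin{proof}
(i) The defect of a positively graded algebra equals that of its completion at the vertex, and it bounds the defects of all other local rings. This settles slices. For a submodule, grade $\CC[V]^G$ also by the degree in a complement, and take a minimal bihomogeneous presentation $S/I$. Its part $S_0/I_0$ of degree zero is a minimal presentation for the submodule. By Krull's theorem, $I$ needs at least $\mathrm{ht}\,I-\mathrm{ht}\,I_0$ further generators.

(ii) This is the theorem of Hamm on rectified depth, see~\cite{HL}. If $X\subset\CC^N$ is given by $r$ equations, its complement is covered by $r$ affine open sets. So the constant sheaf on $X$, shifted by $N-r=\dim X-\cid X$, lies in ${}^pD^{\ge0}$. Hence $H^i_B(X)=0$ for $i<\codim B-\cid X$. Finally, $X$ is contractible.
\end{proof}

We need two facts on rational intersection cohomology of a projective variety $P$. One is the hard Lefschetz theorem. The other is the theorem of Barthel, Brasselet, Fieseler, Gabber and Kaup~\cite{BBFGK}, see also~\cite[Thm.~1]{We}: for any morphism $f\colon Z\to P$ from a smooth variety, $\QQ_P\to Rf_*\QQ_Z$ factors through the intersection complex of $P$. Thus $f^*$ factors through an $H^*(P)$-linear map $IH^*(P)\to H^*(Z)$.

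\begin{proof}[Proof of Theorem~\ref{th:KW}]
The $\lambda$ with $c(\lambda)\le e+3$ generate a closed connected normal subgroup $K$. Suppose $K\ne G^0$. Among the stabilizers $L=G_x$ of closed orbits with $L^0\not\subset K$, choose a minimal one. Write its slice representation as $N^L\oplus N'$, and put $X'=N'\quot L$ and $n=\dim X'$. Then $\cid X'\le e$. By minimality, $L_w^0\subset K$ for every nonzero $w\in N'$ with closed orbit.

\emph{The null cone of $N'$ has codimension $c\ge e+4$.} It is a finite union of sets $L\cdot N'^{\mu>0}$. A maximal torus of $L$ containing $\mu$ has a cocharacter $\mu'$ that does not lie in $K$. For large $j$, the cocharacter $\lambda=j\mu+\mu'$ does not lie in $K$ either, and $N'^{\mu>0}\subset N'^{\lambda\ge0}$. The slice map sends $G\times_L(L\cdot N^{\lambda\ge0})$ into $G\cdot V^{\lambda\ge0}$ and is \'etale along the zero section. So $L\cdot N'^{\mu>0}$ has codimension at least $c(\lambda)\ge e+4$.

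Note that $n\ge c$, since the null cone is the zero set of $n$ functions. Let $U\subset N'$ be its complement. With rational coefficients, and in degrees at most $2c-2$, we have
\begin{equation}\label{eq:free}
H^*_L(U)=H^*(BL),\qquad H^*_{L\times\CC^*}(U)=H^*(BL)[h],\qquad \deg h=2 .
\end{equation}

\emph{A class of degree four.} The reductive group $\bar L=L/(L\cap K)$ is infinite. A positive definite rational quadratic form on its cocharacters, invariant under the normalizer of a maximal torus, defines a class $\gamma\in H^4(B\bar L)$. Its image in $H^4(BL)$ is nonzero. Put $Y=U\quot(L\cap K)$. All closed $\bar L$-orbits in $Y$ have finite stabilizers, so all orbits are closed with finite stabilizers. Hence
$$
H^*_{\bar L}(Y)=H^*(X'\setminus0),\qquad H^*_{\bar L\times\CC^*}(Y)=H^*(P),\qquad P:=\mathrm{Proj}\,\CC[X'] .
$$
So $\gamma$ gives classes on $X'\setminus0$ and on $P$ that pull back to $\gamma$ in~\eqref{eq:free}, and $h$ is, up to sign, a rational ample class on $P$. In particular $H^4(X'\setminus0)\ne0$. Lemma~\ref{le:basic} now gives
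$$
n\le e+5\le c+1 .
$$

\emph{The contradiction.} As $\dim P=n-1$, multiplication by $h^{n-3}$ maps $IH^2(P)$ onto $IH^{2n-4}(P)$. So $\gamma h^{n-4}=h^{n-3}\eta$ for some $\eta\in IH^2(P)$. Apply the factorization theorem to $Z=(U\times E)/(L\times\CC^*)\to P$. Here $E$ is an open subset of a representation on which the group acts freely, with complement of large codimension and with a quotient variety. We find that $\gamma h^{n-4}$ is divisible by $h^{n-3}$ in $H^*_{L\times\CC^*}(U)$. Since $2n-4\le2c-2$, this holds in the polynomial ring $H^*(BL)[h]$, which is absurd. Thus $K=G^0$.

The last assertion follows by the argument of~\cite{KW}. Let $G'$ be generated by $G^0$ and the bireflections. It contains the stabilizers of all Luna strata of codimension at most two. So $V\quot G'\to X$ is a principal $G/G'$-bundle outside a subset of codimension at least three. By Grothendieck's purity theorem for complete intersections, it is \'etale everywhere. The origin has a single preimage, so $G'=G$.
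\end{proof}

For tensors we need two variants of this argument.

\begin{proposition}\label{prop:var}
Let $G\subset\GL(V)$ be connected semisimple and $X$ a complete intersection. Suppose that the set $V^\circ$ of stable vectors with trivial stabilizer is nonempty, and put $X^\circ=\pi(V^\circ)$.
\begin{enumerate}
\item[(i)] If $\codim(X\setminus X^\circ)\ge4$, then $G$ is simply connected.
\item[(ii)] If $\codim(V\setminus V^\circ)\ge3$, then the trace form of $V$ equals the Killing form of $\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $V^\circ\to X^\circ$ is a principal $G$-bundle.

(i) A $G$-stable hypersurface of $V$ is the zero set of an invariant, so $V\setminus V^\circ$ has codimension at least two. For every prime $p$ we get
$$
\mathrm{Hom}(\pi_1G,\FF_p)=H^2(BG;\FF_p)=H^2(X^\circ;\FF_p)=0 .
$$

(ii) The tangent bundle of $X^\circ$ is stably trivial. Its pullback to $V^\circ$ has the equivariant class $[V]-[\g]$. So $\mathrm{ch}_2(V)=\mathrm{ch}_2(\g)$ in $H^4_G(V^\circ;\QQ)=H^4(BG;\QQ)$.
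\end{proof}

\subsection{Weight estimates}

From now on $G$ is connected semisimple and $\lambda$ is a rational cocharacter of a maximal torus. For a module $W$ put
$$
\|\lambda\|_W:=\sum_\alpha|\alpha(\lambda)|,
$$
where $\alpha$ runs over the weights of $W$ with multiplicities. Up to a factor this is the function $\rho_W$ of Benoist and Kobayashi~\cite{BK}. Comparing weights with roots in this spirit goes back to~\cite{AVE}. Let $M$ be the maximum of $-\alpha(\lambda)$ over the weights of $V$, and $\theta$ the maximum of $\beta(\lambda)$ over the roots.

\begin{lemma}\label{le:norm}
With $c=c(\lambda)$ we have
$$
\|\lambda\|_V\le\|\lambda\|_\g+2cM\qquad\text{and}\qquad\|\lambda\|_V\le\|\lambda\|_\g+c(c+3)\,\theta .
$$
\end{lemma}

\begin{proof}
For general $v\in V^{\lambda\ge0}$, the space $\g v+V^{\lambda\ge0}$ has codimension $c$. Since $\g^{\lambda\ge-t}v\subset V^{\lambda\ge-t}$, we obtain, in fact for any reductive group,
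\begin{equation}\label{eq:layer}
\nu(t):=\dim V^{\lambda<-t}\le\dim\g^{\lambda<-t}+c\qquad(t\ge0).
\end{equation}
The weights sum to zero, so $\int_0^\infty\nu=\frac12\|\lambda\|_V$, and likewise for $\g$. Integration over $[0,M]$ gives the first inequality.

For $t\ge\theta$ we have $\nu(t)\le c$. Every weight is joined to one with $\alpha(\lambda)\ge0$ by a chain of weights whose steps are roots. So $\nu(t)>0$ implies $\nu(t)<\nu(t-\theta)$, and therefore $\int_\theta^\infty\nu\le\theta c(c+1)/2$. Adding the integral of~\eqref{eq:layer} over $[0,\theta]$ gives the second inequality.
\end{proof}

\begin{lemma}\label{le:mean}
Let $G$ be simple of rank $r$ and $W$ a nontrivial irreducible module. Then
$$
\frac{2\theta}{3r}\le\frac{\|\lambda\|_\g}{\dim G}\le\frac{2\|\lambda\|_W}{\dim W}.
$$
\end{lemma}

\begin{proof}
Let $h$ and $h^\vee$ be the Coxeter and dual Coxeter numbers, and take $\lambda$ dominant. The highest root is a sum of two positive roots in $h^\vee-2$ ways, so $\|\lambda\|_\g\ge2(h^\vee-1)\theta$. In every type $\dim G\le3r(h^\vee-1)$. This gives the first inequality.

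For a weight $\alpha\ne0$ there is a root $\beta$ of any prescribed length with $\langle\alpha,\beta^\vee\rangle\ne0$. Then $|\alpha(w\lambda)|+|s_\beta\alpha(w\lambda)|\ge|\beta(w\lambda)|$ for all $w$ in the Weyl group. So the mean of $|\alpha(\lambda)|$ over the orbit of $\alpha$ is at least half the mean of $|\beta(\lambda)|$ over all roots.

The roots make up the proportion $h/(h+1)$ of the weights of $\g$. It remains to see that the nonzero weights of $W$ make up at least this proportion. The raising operators embed $W_0$ into the sum of the $W_\beta$ with $\beta$ simple. For each length there are $h$ times as many roots as simple roots. Hence $h\dim W_0\le\dim W-\dim W_0$.
\end{proof}

For tensor products it is convenient to view $\alpha(\lambda)$, with $\alpha$ a uniformly chosen weight, as a random variable of mean zero. The variable of $V_1\otimes\cdots\otimes V_k$ under $G_1\times\cdots\times G_k$ is a sum $x_1+\cdots+x_k$ of independent ones. Let $\md x=\EE|x-x'|$, where $x'$ is an independent copy of $x$, and let $\ran x=\max x-\min x$. For independent $x,y$ of mean zero,
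\begin{equation}\label{eq:prob}
\begin{gathered}
\EE|x|\le\EE|x+y|,\qquad \EE|x|\le\md x\le2\,\EE|x|,\qquad \md x\le\md(x+y),\\
2\,\EE|x+y|\ge\md x+\md y .
\end{gathered}
\end{equation}
The first line follows from Jensen's inequality and the triangle inequality. The second is the classical energy inequality: the difference of its two sides is $2\int(F_x-F_{-y})^2$, where $F$ denotes distribution functions. If $x$ is uniform on a list of $d\ge2$ values, then also
\begin{equation}\label{eq:range}
\ran x\le\frac{d^2}{2(d-1)}\md x .
\end{equation}
If $x$ is the variable of the standard module $\CC^n$, then
\begin{equation}\label{eq:class}
\begin{gathered}
\|\lambda\|_{\mathfrak{sl}_n}=n^2\md x,\qquad
\|\lambda\|_{\mathfrak{so}_n}=\tfrac{n^2}2\md x-n\EE|x|,\\
\|\lambda\|_{\mathfrak{sp}_n}=\tfrac{n^2}2\md x+n\EE|x| .
\end{gathered}
\end{equation}

\begin{lemma}\label{le:big}
Let $G=G_1\times H$ act on $V=\CC^n\otimes W$, with $m=\dim W$ and $D=nm$. Let $y$ be the variable of $W$ and $c=c(\lambda)$.
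\begin{enumerate}
\item[(i)] If $G_1=\SL_n$, $2n\le m$, $\lambda\ne0$ and $c\le m-n$, then $\lambda$ has a nonzero component in $H$, and
$\frac D2\md y\le\|\lambda\|_\h+2c\ran y$.
\item[(ii)] If $G_1=\SO_n$ with $n\le m+1$, or $G_1=\Sp_n$ with $n\le m-1$, then
$\frac{D-n}2\md y\le\|\lambda\|_\h+4c\ran y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the variable of $\CC^n$.

(i) If some value of $x$ were smaller than $-\max y$, then $V^{\lambda\ge0}$ would consist of $n\times m$ matrices with a zero row, and $c\ge m-n+1$. So $\lambda$ does not lie in $G_1$, and $M\le\ran y$. By~\eqref{eq:prob} and~\eqref{eq:class},
$$
\|\lambda\|_V\ge\tfrac D2(\md x+\md y)\ge\|\lambda\|_{\g_1}+\tfrac D2\md y .
$$
Now apply Lemma~\ref{le:norm}.

(ii) Truncate the values of $x$ to the interval $[-\ran y,\ran y]$. This gives another cocharacter of $G_1$ and can only enlarge $V^{\lambda\ge0}$. So we may assume $M\le2\ran y$. For $\SO_n$ we have $\|\lambda\|_{\g_1}\le\binom n2\md x\le\frac D2\md x$. For $\Sp_n$ we have $\|\lambda\|_{\g_1}\le\frac{D-n}2\md x+n\EE|x+y|$. In both cases $\|\lambda\|_V-\|\lambda\|_{\g_1}\ge\frac{D-n}2\md y$, and Lemma~\ref{le:norm} applies again.
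\end{proof}

\section{Representations of large dimension}\label{sec:large}

Passing to a covering, we write $G=G_1\times\cdots\times G_k$ with $G_i$ simple of rank $r_i$.

\subsection{The case of arbitrary modules}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
Put $b_i=2\dim G_i+3(e+3)(e+6)r_i$. For a set $S$ of indices, let $V_S$ be the sum of the irreducible summands on which only factors from $S$ act. Suppose the theorem fails, and choose $S$ minimal with $\dim V_S>\sum_{i\in S}b_i$. Then $S\neq\emptyset$, and by Lemma~\ref{le:basic} we may assume that $S$ is the set of all indices. By minimality, for every nonempty $T\subset S$ the summands on which some factor from $T$ acts have total dimension
\begin{equation}\label{eq:hall}
\dim V-\dim V_{S\setminus T}>\sum_{i\in T}b_i .
\end{equation}

Theorem~\ref{th:KW} provides $\lambda\ne0$ with $c(\lambda)\le e+3$. Put $R_i=\|\lambda\|_{\g_i}/\dim G_i$. For an irreducible summand $W$, let $R_W$ be the largest $R_i$ among the factors acting on $W$. Apply~\eqref{eq:hall} to $T=\{i: R_i>t\}$ and integrate over $t\ge0$. This gives
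$$
\sum_W R_W\dim W>\sum_ib_iR_i .
$$
On the other hand, Lemma~\ref{le:mean} and~\eqref{eq:prob} give $R_W\dim W\le2\|\lambda\|_W$ and $2\theta\le3\sum r_iR_i$. By Lemma~\ref{le:norm},
$$
\sum_WR_W\dim W\le2\|\lambda\|_\g+2(e+3)(e+6)\theta\le\sum_ib_iR_i ,
$$
a contradiction.
\end{proof}

\subsection{The case of irreducible modules}

Call an irreducible module $V_i$ of $G_i$ \emph{standard} if the image of $G_i$ is $\SL(V_i)$, $\SO(V_i)$ or $\Sp(V_i)$. We count $\Sp_2$ as $\SL_2$. Call a module \emph{quadratic} if it is a nontrivial constituent of $U\otimes U$ or $U\otimes U^*$ with $U$ standard. By Weyl's dimension formula, all other nontrivial irreducible modules of a group of large rank $r$ have dimension at least $r^3/8$, see~\cite[Thm.~5.1]{Lb}. In particular $\dim G_i=O(\dim V_i)$ for nonstandard $V_i$.

\begin{proof}[Proof of Theorem~\ref{th:finite}]
If a central torus acts nontrivially, the ring is $\CC$. So let $G$ be semisimple and $V=V_1\otimes\cdots\otimes V_k$, with $d_i=\dim V_i\ge2$ and $D=\dim V$. Realize each of the rings in question with the least possible $D$. It suffices to bound $D$, so suppose that $D\to\infty$ along a sequence.

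Let $V=V_i\otimes W$ with $V_i$ standard, and put $n=d_i$ and $m=\dim W$. By castling and the first fundamental theorems, minimality implies
\begin{equation}\label{eq:min}
2n\le m\ \text{ for }\SL_n,\qquad n\le m+1\ \text{ for }\SO_n,\qquad n\le m\ \text{ for }\Sp_n .
\end{equation}
Indeed, the ring is that of $S^2W$ for $\SO_n$ with $n\ge m+1$, and that of $\Lambda^2W$ for $\Sp_n$ with $n\ge m-1$.

Moreover, the following modules do not occur. Standard modules, quadratic modules and products of two standard modules have polynomial invariant rings~\cite{Vi,Li}. The spaces of pencils $\CC^2\otimes\CC^n\otimes\CC^n$, $\CC^2\otimes S^2\CC^n$ and $\CC^2\otimes\Lambda^2\CC^n$, under special linear groups, have the ring $\CC$ or that of a binary form, namely the determinant or Pfaffian. The space of these forms has smaller dimension.

Take $\lambda\ne0$ with $c(\lambda)\le e+3$, and put $E=\EE|x_1+\cdots+x_k|>0$. Lemma~\ref{le:mean} gives $\|\lambda\|_{\g_i}\le2E\dim G_i$ and $\theta\le3E\max r_i=O(\sqrt D)E$. So by Lemma~\ref{le:norm},
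\begin{equation}\label{eq:DE}
DE\le\sum_i\|\lambda\|_{\g_i}+o(D)E .
\end{equation}
After passing to a subsequence we are in one of two cases.

\emph{Case 1: $V_1$ is nonstandard and $D/d_1$ is bounded.} The other factors contribute $O(E)$ to~\eqref{eq:DE}. So $D\le(2+o(1))\dim G_1$. Hence $r_1\to\infty$ and $V_1$ is quadratic. Let $u$ be the variable of the standard module of $G_1$. Then $\EE|x_1|=\EE|u\pm u'|+O(\EE|u|/r_1)$, which by~\eqref{eq:prob} is at least $(1-o(1))\md u$. By~\eqref{eq:class},
$$
\|\lambda\|_{\g_1}\le(1+o(1))\dim G_1\cdot\md u\le(1+o(1))E\dim G_1 .
$$
So $D\le(1+o(1))\dim G_1$. Now $d_1\sim\dim G_1$, except for $S^2$ and $\Lambda^2$ of a special linear group, where $d_1\sim\frac12\dim G_1$. Thus $V$ is quadratic or a space of pencils. Both were excluded.

\emph{Case 2: all nonstandard factors have $d_i=o(D)$.} By~\eqref{eq:min} the standard ones have $d_i\le\sqrt D+1$. There are at most $\log_2D$ factors, and all but two have $d_i\le D^{1/3}$. So $\sum d_i=o(D)$. Put
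$$
\kappa_i=d_i^2\ \text{ for }\SL,\qquad\kappa_i=\tfrac12(d_i+1)^2\ \text{ for }\SO,\Sp,\qquad\kappa_i=2\dim G_i\ \text{ otherwise},
$$
according to the image of $G_i$ in $\GL(V_i)$. Then $\|\lambda\|_{\g_i}\le\kappa_i\md x_i$ for every $\lambda$.

The $\kappa_i$ of the nonstandard factors sum to $o(D)$, so by~\eqref{eq:DE} there is a standard factor. Let $V_1$ be a standard factor with largest $\kappa_i$, and let $V_2$ be the next one, if it exists. The remaining standard factors contribute $O(D^{2/3}\log D)$ to $\sum\kappa_i$. By the exclusions and~\eqref{eq:min}, $D\ge2d_1d_2$, and $D\ge3d_1d_2$ if both groups are special linear. Hence $\kappa_2\le\sqrt{\kappa_1\kappa_2}\le(2^{-3/2}+o(1))D$.

Write $G=G_1\times H$, $V=V_1\otimes W$, $n=d_1$, $m=\dim W$ and $y=x_2+\cdots+x_k$. Then $m\to\infty$. For large $D$ and every $\lambda$, \eqref{eq:prob} and~\eqref{eq:range} give
\begin{equation}\label{eq:H}
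\|\lambda\|_\h\le0.4\,D\md y,\qquad\ran y\le o(D)\md y .
\end{equation}
By Theorem~\ref{th:KW} we can choose $\lambda$ with $c(\lambda)\le e+3$ and with nonzero component in $H$, so that $\md y>0$. Then~\eqref{eq:H} contradicts Lemma~\ref{le:big}, unless $G_1=\Sp_n$ with $n=m$.

In that case the ring is $\CC[\Lambda^2W]^H$, and we apply Theorem~\ref{th:KW} to this module instead. Here $M\le2\ran y$ and
$$
\|\lambda\|_{\Lambda^2W}=\tfrac12m^2\,\EE|y+y'|-m\,\EE|y|\ge(D/2-m)\md y .
$$
So~\eqref{eq:H} contradicts Lemma~\ref{le:norm}.
\end{proof}

\section{Tensors: the infinite series}\label{sec:series}

Fix a reduced format; it has $k\ge3$. Let $G$ be the image of $\prod\SL_{d_i}$ in $\GL(V)$, and put
$$
D=d_1\cdots d_k,\qquad n=d_k,\qquad m=D/n,\qquad\Delta=D-\sum d_i^2 .
$$
A tensor is \emph{concise} if it does not lie in a product of subspaces one of which is proper. Tensors outside the null cone are concise.

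\begin{lemma}\label{le:fix}
If $\Delta>0$, the concise tensors with nontrivial stabilizer form a set of codimension at least $2\Delta(n-1)/n^2$.
\end{lemma}

\begin{proof}
Such a tensor is fixed by a semisimple element $x\ne1$ of $G$ or killed by a nilpotent element $x\ne0$ of $\g$. Finitely many sets $G\cdot V^x$ occur in this way. Let $x_i$ be the components of $x$, and let $d_i^2u_i^2$ be the dimension of the centralizer of $x_i$ in $\mathfrak{gl}_{d_i}$, with $0<u_i\le1$. The conjugacy class of $x$ has dimension $\sum d_i^2(1-u_i^2)$. So
$$
\codim G\cdot V^x\ge\Delta-\Bigl(\dim V^x-\sum d_i^2u_i^2\Bigr).
$$
For this proof, renumber the factors so that $u_1\le u_2\le\cdots$. By conciseness at least two $x_i$ are not scalar, so $1-u_2^2\ge2(n-1)/n^2$.

Triangularizing $x_3,\dots,x_k$ filters $V$ by copies of $\CC^{d_1}\otimes\CC^{d_2}$. The invariants of $x$ in one copy are the homomorphisms between two $\CC[t]$-modules whose endomorphism algebras have dimensions $d_1^2u_1^2$ and $d_2^2u_2^2$. By the Cauchy--Schwarz inequality, applied to the dual Jordan partitions, they form a space of dimension at most $d_1d_2u_1u_2$. Therefore
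$$
\dim V^x-\sum d_i^2u_i^2\le Du_1u_2-d_1^2u_1^2-\sum_{i\ge2}d_i^2u_2^2\le\Delta u_2^2 .
$$
The last step holds because $D\ge2d_1^2$, so that the middle term increases with $u_1\in[0,u_2]$.
\end{proof}

\begin{proposition}\label{prop:series}
A reduced format with complete intersection invariant ring is $3\times5\times7$ or one of
\begin{equation}\label{eq:list}
\begin{gathered}
2\times n\times n,\qquad 3\times3\times n\ \ (n\le4),\\
3\times4\times n\ \ (n\le6),\qquad 2\times2\times2\times n\ \ (n\le4).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Suppose the format is not in~\eqref{eq:list}. Put $b=d_{k-1}$, $a=m/b$ and $q=\sum_{i<k}d_i^2$.

\emph{Step 1: the codimension in Lemma~\ref{le:fix} is at least five.} We must show that
$$
f(n):=n(m-n-2)-q>2+\frac2{n-1}.
$$
The function $f$ is concave with $f(m/2)=f(m/2-2)$, and $b\le m/2-2$. So $f(n)\ge f(b)$. For $k=3$ we have $f(b)=(a-2)b^2-a^2-2b\ge6$. For $k\ge4$ we have $q\le b(a+b)$, so $f(b)\ge b\bigl((a-2)(b-1)-4\bigr)$. This exceeds $4$ unless $(a,b)$ is $(4,3)$ or $(8,2)$. There $f(b)$ equals $4$ and $8$ respectively, which suffices.

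\emph{Step 2: the $d_i$ are pairwise coprime.} By Step 1 the general stabilizer is trivial. So general orbits are closed, by Popov's stability criterion~\cite{PV}. The origin has codimension $\dim X>\Delta\ge4$ in $X$.

Consider any other Luna stratum with stabilizer $L\ne1$ and slice $N^L\oplus N'$. Its codimension is $s=\dim N'-\dim L$. If $L$ is finite, Step 1 gives $s\ge5$. If $L$ is infinite, the $w\in N'$ for which $\mathfrak l\to N'$, $\xi\mapsto\xi w$, is not injective form a nonempty determinantal variety. Its codimension is at most $s+1$, so Step 1 gives $s\ge4$.

By Proposition~\ref{prop:var}(i), $G$ is simply connected. So $\prod\SL_{d_i}$ acts faithfully, which means that the $d_i$ are pairwise coprime.

\emph{Step 3: the coprime formats.} The trace form equals the Killing form only if $D=2d_i^2$ for all $i$, and this is now impossible. By Proposition~\ref{prop:var}(ii) and Step 1, there is $\lambda\ne0$ with $c(\lambda)\le2$. Lemma~\ref{le:big}(i), together with \eqref{eq:prob}--\eqref{eq:class}, gives
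\begin{equation}\label{eq:phi}
\frac{nm}2\le\sum_{i<k}\varphi(d_i),\qquad\varphi(d):=d^2+\frac{2d^2}{d-1}=\frac{d^2(d+1)}{d-1}.
\end{equation}
If $k\ge4$, coprimality implies $n\ge7$ and $m\ge3\sum_{i<k}d_i$. Since $\varphi(d_i)\le d_i(d_i+4)<\frac32nd_i$, this contradicts~\eqref{eq:phi}.

If $k=3$, then $3\le a<b<n$, and~\eqref{eq:phi} implies
$$
b(b+1)\Bigl(\frac a2-\frac b{b-1}\Bigr)\le\varphi(a).
$$
The left side increases with $b$. The inequality fails for $(a,b)=(3,7)$ and $(4,7)$, and for $(a,a+1)$ with $a\ge5$. Only $(3,5)$ and $(4,5)$ remain, both with $n\ge7$. The second violates~\eqref{eq:phi}, and the first gives $3\times5\times7$.
\end{proof}

\section{Tensors: the single formats}\label{sec:single}

The ring of the format $2\times n\times n$ is that of the binary form of degree $n$, with degrees multiplied by $n$. It is polynomial for $n\le4$, a hypersurface for $n=5,6$, and not a complete intersection for $n\ge7$; see~\cite{GY,Na}. The formats $3\times3\times3$ and $2\times2\times2\times2$ come from graded Lie algebras and have polynomial rings~\cite{Vi}. So Theorem~\ref{th:tensor} follows from Proposition~\ref{prop:series} and the three propositions below.

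\subsection{Five cases excluded by slices}

\begin{proposition}
The invariant rings of $3\times4\times4$, $3\times4\times5$, $3\times4\times6$, $3\times5\times7$ and $2\times2\times2\times3$ are not complete intersections.
\end{proposition}

\begin{proof}
We use Luna's criterion~\cite{Lu2}: if a reductive subgroup fixes $v$, then $Gv$ is closed exactly when the orbit of its centralizer is closed. In each case this centralizer will be the diagonal torus $T$.

For the first four formats, let the weights of $\lambda$ on each factor form the symmetric arithmetic progression of step one. The only exception is the factor $\CC^4$ of $3\times4\times5$, where we take $-2,-1,1,2$. Then $\dim V^\lambda=10,10,12,15$ respectively.

The positions of $V^\lambda$ carry positive numbers whose sums over parallel slices are equal. For $3\times4\times5$, indexed by the first two factors, take
$$
\begin{pmatrix}0&11&12&17\\13&7&7&13\\17&12&11&0\end{pmatrix}.
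$$
In the other cases take the squared absolute values of the entries, in orthonormal weight bases, of the $\SL_2$-maps $S^2\otimes S^3\to S^3$, $S^2\otimes S^3\to S^5$ and $S^2\otimes S^4\to S^6$. The first is the action of $\mathfrak{sl}_2$ and the others are multiplications, so no entry in $V^\lambda$ vanishes. The sums agree by Schur's lemma.

Hence a general $v\in V^\lambda$ has a closed orbit. Comparing two adjacent columns shows that the Lie algebra of $T_v$ is spanned by $\lambda$. So $\lambda$ spans a maximal torus of $L=G_v$. For the slice $N$, the inequality~\eqref{eq:layer} with $t=0$ gives
$$
c(\pm\lambda)\ge\dim N^{\pm\lambda<0}-\dim\mathfrak l^{\lambda<0}=\dim V^{\lambda<0}-\dim\g^{\lambda<0}=4,\ 6,\ 6,\ 11 .
$$
By Theorem~\ref{th:KW}, $N\quot L$ is not a complete intersection.

For $2\times2\times2\times3$, the variety $X$ is the quotient of the cone over $\Gr(3,W)$ by $H=\SL_2^3$, where $W=(\CC^2)^{\otimes3}$. Let $g\in H$ have all components equal to $\mathrm{diag}(\omega,\omega^{-1})$, with $\omega$ a primitive cube root of unity. Its eigenspaces on $W$ have dimensions $2,3,3$. Let $v$ be the exterior product of three general vectors, one from each eigenspace. Then $g$ fixes $v$. The weights occurring in $v$ are stable under negation and span a lattice of rank three. So $Hv$ is closed and $T_v$ is finite.

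The Lie algebra of $H_v$ is $g$-stable without fixed vectors. It is therefore abelian and spanned by nilpotent elements. As $H_v$ is reductive, it is finite. The element $g$ fixes a three-dimensional subspace of the seven-dimensional slice. If $X$ were a complete intersection, then by~\cite{KW} some noncentral $g'\in H_v$ would fix a subspace of codimension at most two.

The eigenspaces of $g'$ on $W$ have dimensions $m_i\le4$. The components $\prod\Gr(n_i,m_i)$ of its fixed locus thus have codimension at least $8$ in $\Gr(3,W)$, with equality only if $(m_i)=(4,4)$. The class of $g'$ has dimension at most $6$. So all three components of $g'$ are noncentral, and $g'$ has only two eigenvalues on $W$. This forces every component, and hence $g'$ itself, to have the eigenvalues $\pm i$. But then $g'v=\pm iv$, a contradiction.
\end{proof}

\subsection{The case $2\times2\times2\times4$}

\begin{proposition}
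The invariant ring is a complete intersection with generators of degrees $4,8,8,8,12,12,12,12,16,24$ and relations of degrees $36$ and $48$.
\end{proposition}

\begin{proof}
Write $W=E\otimes C$ with $E=\CC^2\otimes\CC^2$ and $C=\CC^2$. The ring $A$ consists of the $\SL_2^3$-invariants of the cone $\widehat\Gr\subset\Lambda^4W$ over $\Gr(4,W)$. We use the Pl\"ucker degree, which is a quarter of the original one. The ring is Gorenstein of dimension $8$.

By Lemma~\ref{le:fix}, the tensors with infinite stabilizer have codimension at least two. In this situation Knop's theorem~\cite{Kn} says that the canonical module is generated by the contraction $\sigma$ of the volume form of $V$ with a basis of $\g$. So $\deg\sigma=8$.

\emph{Step 1: a matrix model.} Put $Y=\widehat\Gr\quot\SL(C)$. The $\SL(C)$-invariant part of $\Lambda^4W$ is the Schur module $S_{(2,2)}E$. This is the space of traceless symmetric operators on $\Lambda^2E\cong\CC^6$. So we get an $\SL(E)$-equivariant map $S$ from $Y$ to this space. We show that it is finite and birational onto its image $\bar Y$.

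A general point of $\widehat\Gr$ is $\bigwedge_{i=1}^4e_i\otimes c_i$, with $(e_i)$ a unimodular basis of $E$. Then $S$ has weight zero for this basis, so it is scalar on each of the three planes $\langle e_i\wedge e_j,e_k\wedge e_l\rangle$, where $\{i,j,k,l\}=\{1,2,3,4\}$. The three scalars have sum zero and span the multilinear $\SL(C)$-invariants of $c_1,\dots,c_4$. By Kempe's theorem they generate all invariants of $c_1\otimes\cdots\otimes c_4$. The isotropic lines in the eigenplanes determine the lines $\CC e_i$. So $S$ is birational onto $\bar Y$, and
\begin{equation}\label{eq:cubic}
S^3+g_2S+g_3=0,\qquad g_2=-\tfrac14\tr S^2,\quad g_3=-\tfrac16\tr S^3 .
\end{equation}

Now suppose $S=0$. View the tensor as a linear family of maps $T(u)\colon C^*\to\CC^4$, $u\in E^*$. The determinant of $(T(u),T(u'))$ is a linear function of $S$, so it vanishes. We claim that some subspace $C'\subset C^*$ is sent by all $T(u)$ into a fixed space of dimension less than $2\dim C'$. This makes the tensor a null vector for $\SL(C)\times\SL_4$, and finiteness follows.

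A linear space of maps of rank at most one has a common kernel or a common image, which gives the claim in that case. Otherwise the general images are pairwise incident lines in $\mathbb P^3$. If they lie in a plane, take $C'=C^*$. If not, they pass through a point. Modulo this point all ranks are at most one, and the claim follows again.

The general $\SL(E)$-orbit in $\bar Y$ is closed, so the conductor of $\CC[\bar Y]\subset\CC[Y]$ contains a nonzero invariant. Hence $A$ is finite and birational over $\CC[\bar Y]^{\SO_3\times\SO_3}$. According to $\Lambda^2E=\CC^3\oplus\CC^3$, write
$$
S=\begin{pmatrix}\alpha&M\\M^t&\beta\end{pmatrix},\qquad N=MM^t,\qquad N'=M^tM,\qquad\mu=\det M\in A_3 .
$$

\emph{Step 2: an involution.} The symplectic form $\omega$ of $W$ defines a Hodge star $\tau$ on $\Lambda^4W$. It preserves $\widehat\Gr$, where it induces $\Pi\mapsto\Pi^\perp$, and it commutes with $\SL_2^3$. It acts on the Lefschetz components $\Lambda^4_0W$, $\omega\wedge\Lambda_0^2W$, $\CC\omega^2$ by $+1,-1,+1$. The $\SL(C)$-invariant part of $\Lambda^2_0W$ is $\CC^3\otimes\CC^3$. So $\tau$ fixes $\alpha$ and $\beta$ and sends $M$ to $-M$.

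At a Lagrangian subspace, $\tau$ fixes the Pl\"ucker vector and acts on the tangent space of $\Gr(4,W)$ as transposition of $4\times4$ matrices. This has determinant one. So $\tau$ fixes the volume form of $\widehat\Gr$, and hence $\sigma$.

By Step 1, $A^\tau$ is finite and birational over the algebra $B$ of ${\rm O}_3\times{\rm O}_3$-invariants on $\bar Y$. The latter is generated by the traces of words in the blocks of $S$.

\emph{Step 3: a system of parameters.} The first block row of~\eqref{eq:cubic} reads
\begin{align}
\alpha^3+\alpha N+N\alpha+M\beta M^t+g_2\alpha+g_3&=0,\label{eq:b11}\\
\alpha^2M+\alpha M\beta+M\beta^2+NM+g_2M&=0 .\label{eq:b12}
\end{align}
So every $M\beta^jM^t$ is a polynomial in $\alpha,N,g_2,g_3$. Thus $B$ is generated by $g_2$, $g_3$, the $\tr\beta^j$ and the invariants of the pair $(\alpha,N)$.

The invariants of two symmetric $3\times3$ matrices are those of two binary quartics and two scalars~\cite{GY}. They are generated by the nine $\tr\alpha^iN^j$ with $1\le i+j\le3$ and by $u=\tr\alpha^2N^2$. The element $u$ satisfies a monic bihomogeneous cubic equation over the other nine.

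Let $\equiv$ denote congruence modulo the ideal of $B$ generated by
\begin{equation}\label{eq:seven}
\tr\alpha=-\tr\beta,\quad\tr\alpha^2,\quad\tr\beta^2,\quad g_2,\quad\tr\alpha^3,\quad\tr\beta^3,\quad g_3 .
\end{equation}
Traces containing $\alpha^3$ or $\beta^3$ are then congruent to zero, and $\tr S^2\equiv0$ gives $\tr N\equiv0$. Put $t_{ij}=\tr\alpha^iM\beta^jM^t$. From~\eqref{eq:b11}, its mirror image and~\eqref{eq:b12} we get
$$
t_{i1}\equiv-2t_{i+1,0},\qquad t_{1j}\equiv-2t_{0,j+1},\qquad\tr\alpha^iN^2\equiv-t_{i+2,0}-t_{i+1,1}-t_{i2}.
$$
Hence $t_{10}\equiv t_{21}\equiv t_{12}\equiv0$ and $t_{11}\equiv-2t_{20}\equiv-2t_{02}$. It follows that
$$
\tr\alpha N\equiv\tr N^2\equiv\tr\alpha N^2\equiv0,\qquad u\equiv-t_{22}\equiv\tr\beta^2N'^2 ,
$$
the last congruence by symmetry. Multiply~\eqref{eq:b12} by $N$ on the left and $M^t$ on the right, take the trace and use~\eqref{eq:b11}. This gives $\tr N^3\equiv\tr(\alpha N)^2-u$. The polarized Cayley--Hamilton identity gives $\tr(\alpha N)^2\equiv-2u$. Also $\tr N^3\equiv3\det N=3\mu^2$. Therefore $u\equiv-\mu^2$.

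Let $P$ be the algebra generated by~\eqref{eq:seven} and $t_{20}=\tr\alpha^2N$. We have shown that $B=P[\mu^2]$. Modulo $P_+B$, only $\tr N^3$ survives among the nine traces. So by its bidegree the cubic equation becomes $u^3=0$. Hence $1,\mu^2,\mu^4$ span $B$ over $P$. The eight generators of $P$, of degrees $1,2,2,2,3,3,3,4$, thus form a system of parameters of $A$, and $A^\tau$ is a free $P$-module of rank at most three.

\emph{Step 4: the Artinian reduction.} The Gorenstein algebra $\bar A=A/P_+A$ has its socle in degree $20-8=12$. Since $\tau$ fixes $P$ and $\sigma$, it fixes the socle. So multiplication into the socle is a perfect pairing on each of the eigenspaces $\bar A^+$ and $\bar A^-$.

In particular $A^\tau\ne P$. Hence $B\ne P$ and $\mu^2\notin P$. As $\dim\bar A^+\le3$, a basis of $\bar A^+$ must have the degrees $0,6,12$, and $1,\mu^2,\mu^4$ is such a basis. Then $\bar A^-$ also has dimension three. It contains $\mu$ and $\mu^3$, so its third basis element $\nu$ has degree $6$, and $\nu^2\ne0$. After scaling $\nu$,
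$$
\bar A=\CC[\mu,\nu]/(\mu\nu,\ \nu^2-\mu^4).
$$
Since $A$ is free over $P$, this presentation lifts to one of $A$ over $P$, with the stated degrees.
\end{proof}

\subsection{The case $3\times3\times4$}

These tensors are the determinantal representations of cubic surfaces. Their semistable locus is described by Sherratt~\cite{She}. We use the classical correspondence with six points in the plane.

\begin{proposition}
The invariant ring is a hypersurface with generators of degrees $12,24,24,36,48,108$ and a relation of degree $216$.
\end{proposition}

\begin{proof}
A tensor is a quadruple $\ell$ of linear forms on $\CC^3\otimes\CC^3$. Invariants are functions of the Pl\"ucker vector $w(\ell)\in\Lambda^5(\CC^3\otimes\CC^3)$ of the common kernel. Their degrees are divisible by $12$. Let $A_k$ be the space of invariants of degree $12k$, that is, of degree $3k$ in $w$.

\emph{Step 1: Coble's ring.} Let $R_k$ be the space of $\SL_3$-invariants of six vectors $p_1,\dots,p_6$ that have degree $k$ in each of them. We recall the structure of $R=\bigoplus R_k$ from~\cite[Ch.~I]{DO}. The five-dimensional space $R_1$ is spanned by the products $[ijk][lmn]$ of complementary brackets. It is also spanned by elements $a_1,\dots,a_6$ of sum zero, which $S_6$ permutes through an outer automorphism. We have $R=\CC[a]\oplus z\,\CC[a]$ with $z^2\in\CC[a]$. Here $z\in R_2$ is the alternating invariant that vanishes when the points lie on a conic. Write
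$$
\prod_i(t-a_i)=(t^3+c_2t+c_3)^2+r_4t^2+r_5t+r_6,\qquad\xi=z\prod_{i<j}(a_i-a_j).
$$
Then $R^{S_6}$ is free over $\CC[c_2,c_3,r_4,r_5,r_6]$ with basis $1,\xi$.

Let $\ord$ be the order in $\varepsilon$ after the substitution $p_2=p_1+\varepsilon v$. The transposition $(12)$ permutes the $a_i$ in three pairs $b_j\pm\delta_j$. The $\delta_j$ span the same space as the $[12k][lmn]$.

We claim that the leading coefficients of $b_1,b_2,\delta_1,\delta_2,\delta_3$ are algebraically independent. Denote classes modulo $p_1$ by a bar. The leading coefficients of the $b_j$ span the two independent multilinear invariants of $\bar p_3,\dots,\bar p_6$. Those of the $\delta_j$ span the $[\bar v\bar p_k][lmn]$. Fix $\bar p_k=(1,t_k)$ and put $\chi=\prod_{k=3}^6(t-t_k)$. As $v$ and the lifts $p_k$ vary, these four numbers become $\pm Q(t_k)/\chi'(t_k)$ with an arbitrary product $Q$ of two linear polynomials. They fill a space of dimension three, which proves the claim.

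So on $\CC[a]$, the function $\ord$ is the order in the $\delta_j$. With $c=\prod(t-b_j)$ we have
$$
r_4t^2+r_5t+r_6=-\sum_j\delta_j^2\,c'(b_j)\,\frac{c(t)}{t-b_j}+\text{terms of higher order}.
$$
Thus $c_2,c_3$ have order $0$, the $r_i$ have order $2$, and the five leading forms are algebraically independent. The symmetric quartic $z^2$ has positive order, so it is a multiple of $r_4$. Hence $\xi$ has degree $17$ and order $4$. The leading form of $r_4$ is not a square. So the order of an element of $R^{S_6}$ is the least order of its monomials in $c_2,c_3,r_4,r_5,r_6,\xi$, where $\xi$ occurs at most once. Put
$$
A'_k=\{F\in R_{5k}^{S_6}:\ord F\ge2k\}.
$$
The elements $r_5$, $c_2r_4^2$, $r_4r_6$, $c_3r_4^3$, $\xi r_4^7$ lie in $A'_k$ for $k=1,2,2,3,9$, and have order exactly $2k$. Every monomial is a product of these and of some $r_4^j$ with $j\in\mathbb Z$. It lies in $A'$ exactly when $j$ is a nonnegative multiple of five. Therefore $A'$ is free with basis $1,\xi r_4^7$ over the polynomial ring
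$$
\CC[\,r_5,\ c_2r_4^2,\ r_4r_6,\ c_3r_4^3,\ r_4^5\,].
$$
So $A'$ is a hypersurface with generators of degrees $1,2,2,3,4,9$. It remains to show that $A\cong A'$.

\emph{Step 2: an embedding $A\to A'$.} For general $p_i$, choose vectors $q_i$ spanning $\CC^3$ such that the $x_i=p_i\otimes q_i$ have sum zero. Then $[q_lq_mq_n]=\pm s[ijk]$ for complementary triples, with a scalar $s$. We regard $F\in R_j$ as the function $F(x)=s^jF(p)$, of degree $3j$ in $x$. A permutation of the $p_i$ then corresponds to permuting the $x_i$ and multiplying them by its sign. This operation fixes $x_1\wedge\cdots\wedge x_5$.

For $f\in A_k$, the function $f(x_1\wedge\cdots\wedge x_5)$ is a polynomial in the brackets of the $p_i$ and of the $q_i$. So it defines an element of $R^{S_6}_{5k}$. A general five-dimensional space is spanned by six lines of tensors of rank one, so this assignment is injective.

Up to sign, the wedge product equals $x_1\wedge x_3\wedge x_4\wedge x_5\wedge x_6$. In this form each monomial has $5k$ brackets in the $q_i$, of which $3k$ contain $q_1$. The other $2k$ involve only $q_3,\dots,q_6$ and so equal $\pm s[12j]$. Thus the order is at least $2k$.

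\emph{Step 3: surjectivity.} The cone $\Sigma$ of tensors of rank at most one is Gorenstein, with a canonical form of degree three. The $\ell$ whose kernel does not meet $\Sigma$ transversally in six lines form an irreducible hypersurface $u=0$. Its equation is the Hurwitz form~\cite{St}, of degree $12$ in $w$. At a general point of it there is one simple tangency.

For $u(\ell)\ne0$, the Poincar\'e residue of the canonical form along $\ell=0$ is a form $\eta$ of degree $-1$ on the six lines. Choose $x_i$ on the $i$-th line such that $\eta=dt/t^2$ at $tx_i$. The $x_i$ have degree $-4$ in $\ell$. The residue theorem, applied to $\eta$ times a linear form, gives $\sum x_i=0$. As $\Sigma$ is Cohen--Macaulay, the $x_i$ span the kernel. So
$$
x_1\wedge\cdots\wedge x_5=\rho\,w(\ell),\qquad\rho\ne0 .
$$
The function $\rho^2$ is a unit on $\{u\ne0\}$ of degree $-48$, hence a multiple of $1/u$.

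Given $F\in A_k'$, put $f=\rho^{-3k}F(x)$. This is an invariant rational function of degree $12k$, and the map of Step 2 sends it to $F$. The space $R_1$ is spanned by the functions
$$
\det(x_i+x_j+x_k)=-\det(x_l+x_m+x_n),
$$
each trilinear in its three arguments of rank one. Since $R$ is integral over $\CC[a]$, the function $f$ is locally bounded where $u\ne0$.

Near a general point of $u=0$, put $\varepsilon=\sqrt u$. The Jacobian of $\ell$ on the two colliding lines has order $\varepsilon$. So, say, $x_1,x_2=O(\varepsilon^{-1})$, and the other $x_i$ are bounded. Hence $b_j=O(\varepsilon^{-1})$, $\delta_j=O(1)$ and $z=O(\varepsilon^{-1})$. As $F$ has degree $5k$ and order at least $2k$, we get $F(x)=O(\varepsilon^{-3k})$. So $f$ is bounded here too. Therefore $f$ is a polynomial, and $A\cong A'$.
\end{proof}

\end{document}
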